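\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\ww}{\mathbf w}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\nil}{\operatorname{\mathsf{nil}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\res}{\operatorname{\mathsf{res}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
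\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\torf}{\operatorname{torf}}

\begin{document}

\title{Cofinite torsion classes and the tops of the ideals $I_w$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno and Thomas realized Reading's projection $\pi^c$ by means of preprojective algebras, and showed that the cofinite torsion pairs of an acyclic quiver correspond both to bounded $c$-sortable elements and to $c$-antisortable elements. We give short proofs of these two theorems, which include two conjectures of Oppermann, Reiten and Thomas. The main observation is that when $w$ is maximal in its $\pi^c$-fibre, the top of the ideal $I_w$, taken on the left, is a right module over the path algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The preprojective algebra $\La$ of an acyclic quiver $Q$ has a family of ideals $I_w$ indexed by the Weyl group $W$ of $Q$ \cite{IR1,BIRS}. Each ideal determines a factor algebra $\La_w=\La/I_w$ and a torsion pair $(\Fac I_w,\Sub\La_w)$, and in this way the weak order on $W$ becomes visible in the category of $\La$-modules. (Conventions are collected under \textbf{Notation} below.)

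The path algebra $KQ$ is both a subalgebra and a factor algebra of $\La$, so there are two ways to pass from $\La$ to $KQ$. We may restrict scalars: for a $\La$-module $X$, let $\res X$ consist of the finite dimensional $KQ$-module summands of finite direct sums of copies of $X$. Or we may intersect a subcategory with $\md KQ$, and put
\[
\TT_w:=\Fac I_w\cap\md KQ,\qquad \FF_w:=\Sub\La_w\cap\md KQ.
\]
The theorems discussed here compare these two operations. Let $c$ be the Coxeter element determined by $Q$. For the $c$-sortable elements of Reading \cite{R1}, restriction gives the following classification.

\begin{theorem}[{\cite[Corollary 3.18]{AIRT}; see also \cite{IT,T}}]\label{airt}
The assignment $x\mapsto\res\La_x$ is a bijection from the $c$-sortable elements of $W$ to the finite torsion free classes of $\md KQ$.
\end{theorem}

Among the $c$-sortable elements lying below a given $w\in W$ in the weak order there is a greatest one, denoted by $\pi^c(w)$ \cite{R2}, \cite[Corollary 6.2]{RS2}. The first theorem of Mizuno and Thomas identifies this projection with intersection.

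\begin{theorem}[{\cite[Theorem 1.3]{MT}}]\label{main1}
We have $\FF_w=\res\La_{\pi^c(w)}$ for all $w\in W$. In other words, the square
\[
\xymatrix@C60pt@R22pt{
W\ar[r]^-{\pi^c}\ar[d]_{w\mapsto\Sub\La_w}&\{c\text{-sortable elements}\}\ar[d]^{x\mapsto\res\La_x}\\
\torf\La\ar[r]^-{-\cap\md KQ}&\torf KQ}
\]
commutes, where $\torf$ denotes the set of torsion free classes.
\end{theorem}

Restricting the ideals themselves leads to another classification. Let $\CC_w=\overline{\res I_w}$ be the subcategory obtained by adjoining all non-preprojective indecomposable $KQ$-modules to $\res I_w$.

\begin{theorem}[{\cite[Section 2]{ORT}}]\label{ort}
The assignment $w\mapsto\CC_w$ is a bijection from $W$ to the cofinite quotient closed subcategories of $\md KQ$.
\end{theorem}

Oppermann, Reiten and Thomas raised the following question. They answered it for Dynkin quivers and conjectured the answer in general \cite[Conjectures 11.1 and 11.2]{ORT}.

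\begin{question}
For which $w$ is $\CC_w$ closed under extensions, and which $c$-sortable element then describes its torsion free class?
\end{question}

The answer involves three notions, the first two of which are taken from \cite{MT} and \cite{RS1}.

\begin{defi}\label{defs}
\begin{itemize}
\item[(a)] A $c$-sortable element $x$ is \emph{bounded} if $Q$ is Dynkin or if $x\le c^N$ for some $N\geq1$.
\item[(b)] When the fibre $(\pi^c)^{-1}(x)$ has a maximum, that maximum is written $\widehat x$. Elements of this form are \emph{$c$-antisortable}.
\item[(c)] An element $w\in W$ is \emph{locally maximal} if $\pi^c(ws_i)>\pi^c(w)$ for every $i$ with $ws_i>w$.
\end{itemize}
\end{defi}

The second theorem of Mizuno and Thomas is our main subject.

\begin{theorem}[{\cite[Theorem 1.7]{MT}}]\label{main2}
For a $c$-sortable element $x$, the maximum $\widehat x$ exists exactly when $x$ is bounded. The maps in the following triangle are bijections, and the triangle commutes.
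\[
\xymatrix@C-25pt@R32pt{
&\{\text{cofinite torsion pairs of }\md KQ\}&\\
\{\text{bounded }c\text{-sortable}\}\ar[ur]^{x\mapsto(\CC_{\widehat x},\,\res\La_x)\qquad}\ar@<0.5ex>[rr]^{x\mapsto\widehat x}
&&\{c\text{-antisortable}\}\ar@<0.5ex>[ll]^{\pi^c}\ar[ul]_{\qquad w\mapsto(\CC_w,\,\CC_w^\perp)}}
\]
\end{theorem}

The two conjectures follow as well (Corollary \ref{conj}).

To our knowledge, \cite{MT} contains the only earlier proof of these theorems for arbitrary $Q$. In the Dynkin case, see also \cite[Section 11]{ORT} and, for Theorem \ref{main1}, \cite[Section 7]{DIRRT}. In \cite{MT}, Theorem \ref{main1} is obtained by a double induction with reflection functors. Theorem \ref{main2} then takes three further arguments: a study of fibres through Cambrian cones and infinite dihedral subgroups, a calculation with Ext-projectives and relative extension groups, and a treatment of minimal unbounded elements by mutation and infinite leftmost words.

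We deduce Theorem \ref{main1} directly from the maximality of $\pi^c(w)$, and we replace the other three arguments by a single implication:
\[
w\text{ is locally maximal}\quad\Longrightarrow\quad\CC_w=\TT_w.
\]
The reason for it is as follows. Let $J$ be the arrow ideal of $\La$. The top $I_w/JI_w$ is the direct sum of the modules $I_w/I_{ws_i}$ with $ws_i>w$, and local maximality forces each of them to be a $KQ$-module. Consequently all factors of the filtration $I_w\supset JI_w\supset J^2I_w\supset\cdots$ belong to $\TT_w$, and therefore $\res I_w\subset\TT_w$. After this, every assertion about fibres follows from the injectivity in Theorem \ref{ort}.

The filtration step is borrowed from Asai, who used it to show that, for a $\tau$-rigid module $M$ over a finite dimensional algebra, $\Fac M$ is the smallest torsion class containing the top of $M$ over its endomorphism ring \cite[Lemma 1.5(5)]{A}. The comparison of inversions with dimension vectors in Section \ref{sec-pi} also has precedents \cite{IT,AIRT,T}, and the torsion pair $(\TT_w,\FF_w)$ is the one studied in \cite{MT}. Our contribution is the link between local maximality and the top of $I_w$, and the resulting route to the theorems. We quote only results which already serve as background in \cite{MT}, and none that is proved there.

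\medskip
\noindent\textbf{Notation.}
The field $K$ is algebraically closed, modules are right modules, and paths are composed from right to left. We write $\md KQ$ for the category of finite dimensional $KQ$-modules, and $\nil\La$ for that of finite dimensional $\La$-modules killed by a power of $J$. Subcategories are full and closed under isomorphisms, finite direct sums and summands, and $\add$ denotes the closure under these operations. For a $\La$-module $X$, the objects of $\Fac X$ (of $\Sub X$) are those modules in $\nil\La$ which are quotients (submodules) of some $X^{\oplus m}$. A subcategory of $\md KQ$ is \emph{finite} if it contains finitely many indecomposables up to isomorphism, and \emph{cofinite} if it omits finitely many. A torsion pair is cofinite when its torsion class is. Perpendicular categories are taken with respect to $\Hom$.

\section{Background}

Fix a finite connected acyclic quiver $Q$. We label its vertices $1,\dots,n$ so that every arrow $j\to i$ has $j<i$, and we set $c=s_1\cdots s_n$. Besides Theorems \ref{airt} and \ref{ort}, we use the known facts listed in this section.

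\subsection{Coxeter groups and roots}

The group $W$ is generated by the simple reflections $s_1,\dots,s_n$, and $\ell$ is its length function. In the (right) weak order, $v\le w$ means that a reduced word for $v$ extends on the right to a reduced word for $w$. An element is \emph{$c$-sortable} if it has a reduced word $c^{(0)}c^{(1)}\cdots c^{(m)}$, its \emph{sorting word}, in which $c^{(0)}$ is a subword of $s_1\cdots s_n$ and each later $c^{(t)}$ is a subword of $c^{(t-1)}$. Being the greatest $c$-sortable element below $w$, the element $\pi^c(w)$ depends monotonically on $w$ and equals $w$ when $w$ is $c$-sortable. In particular, a maximal element of a fibre of $\pi^c$ is locally maximal.

Let $\Phi\subset\mathbb Z^n$ be the set of all roots of $Q$, real and imaginary, with simple roots $\alpha_1,\dots,\alpha_n$. It is stable under $W$, and each root is positive or negative. For a reduced word $\ww=s_{u_1}\cdots s_{u_l}$ of $w$, put $\beta^j_\ww=s_{u_1}\cdots s_{u_{j-1}}\alpha_{u_j}$. Then
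\[
\Inv(w):=\{\beta\in\Phi\mid\beta>0,\ w^{-1}\beta<0\}=\{\beta_\ww^1,\dots,\beta_\ww^l\}
\]
is a finite set of real roots, and $v\le w$ if and only if $\Inv(v)\subset\Inv(w)$; see \cite[Chapters 3 and 5]{K2} and \cite[Proposition 3.1.3]{BB}.

\begin{theorem}[\cite{K1}]\label{kac}
The dimension vector of an indecomposable module in $\md KQ$ is a positive root. If this root is real, it determines the indecomposable up to isomorphism.
\end{theorem}

\subsection{Preprojective algebras}

Adjoin to $Q$ a reverse arrow $a^*$ for each arrow $a$. The algebra $\La$ is the path algebra of the resulting quiver modulo $\sum_a(aa^*-a^*a)$. Counting starred arrows gives a grading $\La=\bigoplus_{d\ge0}\La^{(d)}$ with $\La^{(0)}=KQ$, and
\begin{equation}\label{tau}
\La^{(d)}\cong\tau^{-d}KQ\quad\text{as $KQ$-modules}
\end{equation}
by \cite{BGL,Ri}, where $\tau$ is the Auslander--Reiten translation. We identify $\md KQ$ with the subcategory of $\nil\La$ on which all starred arrows act as zero. This subcategory is closed under subquotients.

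Let $I_i=\La(1-e_i)\La$. For a reduced word $s_{u_1}\cdots s_{u_l}$ of $w$, the product $I_w=I_{u_l}\cdots I_{u_1}$ depends only on $w$ \cite[Theorem III.1.9]{BIRS}. Since $J\subset I_i$, we have $J^{\ell(w)}\subset I_w$. The ideal $I_w$ is homogeneous, so as a $KQ$-module it is the direct sum of its finite dimensional components $I_w^{(d)}$. Hence
\begin{equation}\label{resI}
\res I_w=\add\{I_w^{(d)}\mid d\ge0\}.
\end{equation}

We also have $I_c=\bigoplus_{d\ge1}\La^{(d)}$ \cite[Lemma 2.11]{AIRT}. If $Q$ is not Dynkin, the word $(s_1\cdots s_n)^N$ is reduced \cite{S}, so $c^N$ is $c$-sortable and $I_{c^N}=(I_c)^N=\bigoplus_{d\ge N}\La^{(d)}$. By \eqref{tau},
\begin{equation}\label{cN}
\res\La_{c^N}=\PP_N:=\add\{\tau^{-d}KQ\mid0\le d<N\}.
\end{equation}
We use the notation $\PP_N$ for Dynkin quivers too.

\subsection{Layers and torsion pairs}

The \emph{layers} of a reduced word $\ww=s_{u_1}\cdots s_{u_l}$ are the $\La$-modules
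\[
L^j_\ww=(I_{u_{j-1}}\cdots I_{u_1})/(I_{u_j}\cdots I_{u_1})\qquad(1\le j\le l).
\]

\begin{theorem}\label{layers}
Let $\ww$ be a reduced word for $w$.
\begin{itemize}
\item[(a)] \cite[Theorem 2.7]{AIRT} We have $\dimv L^j_\ww=\beta^j_\ww$.
\item[(b)] \cite[Examples 5.6, Theorem 5.10]{BKT}, \cite[Corollary 3.9]{IR2} For $X\in\nil\La$, the following conditions are equivalent: $X\in\Sub\La_w$; $\Hom_\La(I_w,X)=0$; $X$ has a filtration whose factors are layers of $\ww$.
\item[(c)] \cite[Theorem III.1.6]{BIRS}, \cite{M} The category $\Fac I_w$ is closed under extensions in $\nil\La$.
\item[(d)] \cite[Theorems 3.3, 3.11, Corollary 3.10]{AIRT} If $w$ is $c$-sortable and $\ww$ is its sorting word, then the layers lie in $\md KQ$, and $\res\La_w=\add\{L^1_\ww,\dots,L^l_\ww\}$.
\end{itemize}
\end{theorem}

Part (c) holds because $I_w$ is tilting in the non-Dynkin case and support $\tau$-tilting in the Dynkin case. Some of these references work with the $J$-adic completion of $\La$. Since $I_w$ contains a power of $J$, completing changes neither $\La_w$, nor the layers, nor the maps from $I_w$ to objects of $\nil\La$.

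By (b) and (c), $(\Fac I_w,\Sub\La_w)$ is a torsion pair in $\nil\La$. The torsion submodule and the torsion free quotient of a $KQ$-module are again $KQ$-modules. Thus \emph{$(\TT_w,\FF_w)$ is a torsion pair in $\md KQ$}.

\section{The map $\pi^c$ and finite torsion free classes}\label{sec-pi}

In this section we prove Theorem \ref{main1}. Two lemmas are needed.

\begin{lemma}\label{root}
If $X\in\Sub\La_w$ and $\dimv X$ is a root, then $\dimv X\in\Inv(w)$. Consequently $\FF_w$ is finite.
\end{lemma}

\begin{proof}
By Theorem \ref{layers}(a) and (b), $\dimv X$ is a sum of elements of $\Inv(w)$. The root $w^{-1}\dimv X$ is therefore a sum of negative roots, so it is negative. By Theorem \ref{kac}, it follows that $\dimv$ embeds the set of isomorphism classes of indecomposables of $\FF_w$ in the finite set $\Inv(w)$.
\end{proof}

\begin{lemma}\label{order}
Let $y$ be $c$-sortable and let $v\in W$. Then $y\le v$ if and only if $\res\La_y\subset\FF_v$.
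\end{lemma}

\begin{proof}
By Theorem \ref{layers}(d), the inclusion holds exactly when all layers of the sorting word of $y$ lie in $\Sub\La_v$. If $y\le v$, this word extends to a reduced word for $v$, so its layers lie in $\Sub\La_v$ by Theorem \ref{layers}(b). Conversely, suppose that they lie in $\Sub\La_v$. Their dimension vectors are the elements of $\Inv(y)$, so Lemma \ref{root} gives $\Inv(y)\subset\Inv(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{root} and Theorem \ref{airt}, we have $\FF_w=\res\La_x$ for some $c$-sortable element $x$. We apply Lemma \ref{order} repeatedly. It shows that $x\le w$ and that $\res\La_x\subset\FF_x$. If $y\le w$ is $c$-sortable, it gives
\[
\res\La_y\subset\FF_w=\res\La_x\subset\FF_x,
\]
and hence $y\le x$. So $x$ is the greatest $c$-sortable element below $w$.
\end{proof}

Combining Theorems \ref{main1} and \ref{airt}, we obtain
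\begin{equation}\label{fibre}
\pi^c(v)=\pi^c(w)\iff\FF_v=\FF_w\iff\TT_v=\TT_w.
\end{equation}
Note also that $\FF_x=\res\La_x$ whenever $x$ is $c$-sortable.

\section{Cofinite torsion classes and locally maximal elements}

The aim of this section is the following comparison of $\TT_w$ with $\CC_w$.

\begin{prop}\label{key}
For every $w\in W$ we have $\TT_w\subset\CC_w$. Equality holds if $w$ is locally maximal.
\end{prop}

We begin with a standard fact from Auslander--Reiten theory.

\begin{lemma}\label{cofinite}
For a torsion pair $(\TT,\FF)$ in $\md KQ$, the following are equivalent.
\begin{itemize}
\item[(i)] $\TT$ is cofinite.
\item[(ii)] $\tau^{-N}KQ\in\TT$ for some $N$.
\item[(iii)] $\FF\subset\PP_N$ for some $N$.
\end{itemize}
If they hold, then $\TT$ contains every non-preprojective indecomposable.
\end{lemma}

\begin{proof}
Since $KQ$ is hereditary, $\tau^{-1}$ is left adjoint to $\tau$ on $\md KQ$. Moreover, $Y\in\PP_N$ if and only if $\tau^NY=0$.

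An indecomposable is a summand of $\tau^{-N}KQ$ for at most one $N$, so (i) implies (ii). If (ii) holds and $Y\in\FF$, then $\tau^NY\cong\Hom_{KQ}(\tau^{-N}KQ,Y)=0$, which gives (iii). Assume (iii), and let $X\notin\PP_N$ be indecomposable. Then $X\cong\tau^{-N}\tau^NX$, so $\Hom_{KQ}(X,Y)\cong\Hom_{KQ}(\tau^NX,\tau^NY)=0$ for all $Y\in\FF$. Hence $X\in\TT$. This proves (i) and the last assertion.
\end{proof}

The next lemma is the only place where local maximality is used in the proof of Proposition \ref{key}.

\begin{lemma}\label{top}
If $w$ is locally maximal, then the $\La$-module $I_w/JI_w$ belongs to $\TT_w$.
\end{lemma}

\begin{proof}
We have $\La/J\cong\bigoplus_i\La/I_i$ as bimodules. Applying $-\otimes_\La I_w$ gives an isomorphism of right modules
\[
I_w/JI_w\cong\bigoplus_{i=1}^n I_w/I_iI_w.
\]
It suffices to show that each summand lies in $\md KQ$, because each is a quotient of $I_w$. If $ws_i<w$, then $I_w=I_iI_{ws_i}$, and the $i$th summand vanishes since $I_i^2=I_i$.

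Suppose that $ws_i>w$, and fix a reduced word $\ww$ for $w$. The layers of $\ww s_i$ are those of $\ww$ together with $L:=I_w/I_iI_w$. By Theorem \ref{layers}(b) we have $\FF_w\subset\FF_{ws_i}$, and by local maximality and \eqref{fibre} this inclusion is strict. Choose $X\in\FF_{ws_i}$ with $X\notin\FF_w$, and filter $X$ by layers of $\ww s_i$. The factor $L$ must occur, as otherwise $X$ would lie in $\Sub\La_w$. Thus $L$ is a subquotient of $X\in\md KQ$, and so $L\in\md KQ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
A module in $\TT_w$ is a finite dimensional quotient of some $I_w^{\oplus m}$. As a $KQ$-module, it is therefore a quotient of a finite direct sum of components $I_w^{(d)}$. It lies in $\CC_w$ by \eqref{resI}, because $\CC_w$ is quotient closed (Theorem \ref{ort}).

Now let $w$ be locally maximal. Left multiplication by a path of length $k$ induces a homomorphism of right modules
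\[
I_w/JI_w\longrightarrow J^kI_w/J^{k+1}I_w.
\]
There are finitely many such paths, and the images of these maps span the target. By Lemma \ref{top}, each $J^kI_w/J^{k+1}I_w$ thus belongs to $\TT_w$. Since $\TT_w$ is closed under extensions in $\md KQ$, the restriction of $I_w/J^kI_w$ to $KQ$ belongs to $\TT_w$ for every $k$.

Fix $d\geq0$. As $Q$ is acyclic, a path with at most $d$ starred arrows has length less than $k:=n(d+1)$. Hence $J^kI_w$ lies in degrees greater than $d$, and the $KQ$-linear projection $I_w\to I_w^{(d)}$ factors through $I_w/J^kI_w$. It follows that $I_w^{(d)}\in\TT_w$. By \eqref{resI}, we conclude that $\res I_w\subset\TT_w$.

Finally, for $N=\ell(w)$ we have $\La^{(N)}\subset J^N\subset I_w$, so $\tau^{-N}KQ\cong I_w^{(N)}\in\TT_w$ by \eqref{tau}. By Lemma \ref{cofinite}, $\TT_w$ contains the non-preprojective indecomposables as well. Therefore $\CC_w\subset\TT_w$.
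\end{proof}

\section{Fibres of $\pi^c$ and bounded elements}

We can now decide which fibres have a maximum.

\begin{theorem}\label{fibres}
For a $c$-sortable element $x$, the following are equivalent.
\begin{itemize}
\item[(i)] $x$ is bounded.
\item[(ii)] $\TT_x$ is cofinite.
\item[(iii)] The fibre $(\pi^c)^{-1}(x)$ is finite.
\item[(iv)] The fibre has a maximum $\widehat x$.
\item[(v)] The fibre contains a locally maximal element.
\end{itemize}
In this case, $\widehat x$ is the only locally maximal element of the fibre, and $\CC_{\widehat x}=\TT_x$.
\end{theorem}

\begin{proof}
If $Q$ is Dynkin, then (i) and (ii) always hold. Otherwise, Lemma \ref{order} and \eqref{cN} show that $x\le c^N$ if and only if $\FF_x\subset\FF_{c^N}=\PP_N$. So (i) and (ii) are equivalent by Lemma \ref{cofinite}.

By \eqref{fibre} and Proposition \ref{key}, every $w$ in the fibre satisfies
\begin{equation}\label{squeeze}
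\TT_x\subset\CC_w,\quad\text{with equality if $w$ is locally maximal.}
\end{equation}
The map $w\mapsto\CC_w$ is injective by Theorem \ref{ort}, so the fibre contains at most one locally maximal element.

(ii)$\Rightarrow$(iii). Only finitely many subcategories contain a given cofinite one. Now use \eqref{squeeze} and the same injectivity.

(iii)$\Rightarrow$(iv). The fibre is a finite poset containing $x$. Its maximal elements are locally maximal, so there is exactly one, and it is the maximum.

(iv)$\Rightarrow$(v). The maximum is locally maximal.

(v)$\Rightarrow$(ii). If $w$ is a locally maximal element of the fibre, then $\TT_x=\CC_w$ by \eqref{squeeze}, and $\CC_w$ is cofinite by Theorem \ref{ort}.

The last assertion follows from \eqref{squeeze} and the uniqueness just noted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is the equivalence of (i) and (iv) in Theorem \ref{fibres}. It follows that $x\mapsto\widehat x$ and $\pi^c$ are mutually inverse bijections along the base of the triangle. For bounded $x$, the pair
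\[
(\CC_{\widehat x},\res\La_x)=(\TT_x,\FF_x)
\]
is a cofinite torsion pair. So the two other maps are well defined, and the triangle commutes.

The left-hand map is injective by Theorem \ref{airt}. To see that it is surjective, let $(\TT,\FF)$ be a cofinite torsion pair. No indecomposable of $\FF$ lies in $\TT$, so $\FF$ is finite, and $\FF=\res\La_x=\FF_x$ for some $c$-sortable $x$. Then $\TT_x=\TT$ is cofinite, so $x$ is bounded. The right-hand map is bijective by commutativity.
\end{proof}

We deduce Conjectures 11.1 and 11.2 of \cite{ORT}, first proved in \cite{MT}.

\begin{cor}\label{conj}
For $w\in W$, the following are equivalent.
\begin{itemize}
\item[(i)] $\CC_w$ is closed under extensions, and hence is a torsion class.
\item[(ii)] $w$ is $c$-antisortable.
\item[(iii)] $w$ is locally maximal.
\end{itemize}
When they hold, $\CC_w^\perp=\res\La_{\pi^c(w)}$.
\end{cor}

\begin{proof}
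If (i) holds, then $\CC_w$ is a cofinite torsion class. By Theorem \ref{main2} it equals $\CC_{\widehat x}$ for some bounded $x$, and $w=\widehat x$ by Theorem \ref{ort}. Clearly (ii) implies (iii). If (iii) holds, then $\CC_w=\TT_w$ by Proposition \ref{key}. This is a torsion class, and its torsion free class is $\FF_w=\res\La_{\pi^c(w)}$ by Theorem \ref{main1}.
\end{proof}

\begin{exam}
Let $Q$ consist of one arrow $a\colon1\to2$, with simple modules $S_1$ and $S_2$. Then $\La$ has basis $e_1,e_2,a,a^*$, and the fibre over $x=s_2$ is $\{s_2,s_2s_1\}$.

For $w=s_2$ we have $I_w=e_1\La\oplus Ka$ and $I_w/JI_w\cong e_1\La$, on which $a^*$ acts nontrivially. Here $\CC_w=\add\{S_1,S_2\}$ is not closed under extensions.

For $w=s_2s_1=\widehat x$ we have $I_w=Ka$, so $I_w/JI_w\cong S_1$ is a $KQ$-module. The associated torsion pair is $(\CC_{\widehat x},\res\La_x)=(\add S_1,\add S_2)$.
\end{exam}

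\end{document}
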